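\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{assum}[lem]{Assumption}
\newtheorem{Rem}[lem]{Remark}

\newcommand{\h}{\mathbf{H}}
\newcommand{\ve}{\mathbf{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of unique ergodicity for shell models with pure jump noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

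\begin{abstract}
In this paper we consider the viscous GOY and SABRA shell models forced by $L=\sum_k\beta_kl_ke_k$, where the $l_k$ are independent copies of a real pure jump L\'evy process. Bessaih, Hausenblas and Razafimandimby showed that this system has exactly one invariant measure. We give an elementary proof of their theorem, under weaker hypotheses. Given two solutions, whenever the noise makes a jump above a small threshold in a low mode, we enlarge the jump of the solution which is behind so that the two agree in that mode. With positive probability the solutions approach each other and the enlargements are summable. A change of variables shows that summable enlargements do not affect time averages. Neither the strong Feller property nor an accessibility argument is needed.
\end{abstract}
\maketitle

\section{Introduction}

Shell models are simplified descriptions of the energy cascade in a turbulent fluid. They keep one complex amplitude for each shell of wave numbers, let only nearby shells interact, and retain from the Navier--Stokes equations a quadratic term which conserves energy. The best known are the GOY and SABRA models, for which we refer to \cite{CLT,BF}. When the external force acts through instantaneous impulses, both take the form
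\begin{equation}\label{shell}
d\bu+[\kappa\rA\bu+\bb(\bu,\bu)]\,dt=dL,\qquad \bu(0)=\xi\in\h,\qquad L(t)=\sum_{k\ge1}\beta_kl_k(t)e_k .
\end{equation}
Here $\kappa>0$ is arbitrary, the $e_k$ are the eigenvectors of a positive operator $\rA$ on a Hilbert space $\h$, and the $l_k$ are i.i.d.\ pure jump L\'evy processes.

The main theorem of Bessaih, Hausenblas and Razafimandimby \cite{BHR} states that \eqref{shell} has a unique invariant measure, and that this measure is carried by $\ve=D(\rA^{1/2})$. Their proof derives a Bismut--Elworthy--Li formula, applies it to the Galerkin approximations of a truncated equation, and passes to the limit twice to reach the strong Feller property. They then use small deviations of L\'evy processes to show that the origin is accessible.

In this paper we prove the same theorem (see Theorem \ref{main}) without any of these steps. The L\'evy measure is infinite, say on the positive half-line. So, in each of the first $N$ modes, the jumps above a small threshold arrive at a rate $M$ which is as large as we please. At each such jump we raise the smaller of the corresponding coordinates of two solutions to the level of the larger one. On average this damps the low modes of the difference at rate $M$, while viscosity damps the high modes (Proposition \ref{sync}). Because jumps are only ever made larger, they stay above the threshold, and the likelihood of the noise drops by a factor at most exponential in the total enlargement (Proposition \ref{null}). Birkhoff's theorem then gives uniqueness.

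Several of the ideas come from earlier work. That finitely many modes determine the long-time behavior was discovered by Foia\c{s} and Prodi \cite{FP}. The deduction of uniqueness from an absolutely continuous modification of the noise which brings two solutions together is the method of asymptotic coupling \cite{EMS,Hairer,HMS}. We follow the account of Glatt-Holtz, Mattingly and Richards \cite{GMR}, who treat Wiener noise with a feedback drift and a stopping time. Varying the sizes of jumps at the price of a density goes back to Bismut \cite{Bismut}, and Proposition \ref{null} is an elementary relative of the absolute continuity criteria in \cite{KLS}. Low modes were matched at the instants of kicks by Kuksin and Shirikyan \cite{KS}, and at Poisson times by Nersesyan \cite{Nersesyan}.

The closest constructions for L\'evy noise are those of Xu \cite{Xu} and Sun, Xie and Xu \cite{SXX}, where the jumps above a low threshold already serve as frequent coupling times. In \cite{SXX} the nonlinearity is bounded and Lipschitz, and these jumps have a joint density in all the low modes. Exponential mixing is obtained there from maximal couplings and estimates of return times. Neither hypothesis holds for \eqref{shell}, whose coordinates never jump together. Recent results on degenerate jump noise \cite{PZZ,HPWZ,ZH} concern subordinated Brownian motion and combine Malliavin calculus with weak irreducibility; on irreducibility see also \cite{FHR,WYZZ}. What we add is the one-sided rule above, applied to one mode at a time. It matches the chosen mode at every attempt, however far apart the solutions are, so there is no failed coupling to restart and no need to bring the solutions close beforehand.

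The paper is arranged as follows. Section \ref{sec-not} lists the hypotheses. Section \ref{sec-erg} contains the main theorem and the two propositions on which it rests. Section \ref{sec-det} supplies the deterministic facts about the equation. No result of \cite{BHR} is used.

\section{Notation and assumptions}\label{sec-not}

Let $\h$ be a real separable Hilbert space with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$.

\begin{assum}\label{A}
The operator $\rA$ is self-adjoint and has an orthonormal basis of eigenvectors $e_k$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ such that $\lambda_k/k\to\infty$.
\end{assum}

We give $\ve=D(\rA^{1/2})$ the norm $\|x\|=|\rA^{1/2}x|$, and put $\|x\|=\infty$ for $x\in\h\setminus\ve$. Closed balls of $\ve$ are compact in $\h$. The pairing of the dual space $\ve^*$ with $\ve$ is also written $\langle\cdot,\cdot\rangle$, and $x_k=\langle x,e_k\rangle$.

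\begin{assum}\label{B}
The map $\bb:\h\times\h\to\ve^*$ is bilinear and, for some $C_0>0$,
\[
\|\bb(x,y)\|_{\ve^*}\le C_0|x|\,|y|\quad(x,y\in\h),\qquad
\langle\bb(x,y),y\rangle=0\quad(x\in\h,\ y\in\ve).
\]
\end{assum}

Throughout, $\gamma=\kappa\lambda_1$ and $c=C_0^2/\kappa$. Let $\RR_0=\RR\setminus\{0\}$. Let $\eta_1,\eta_2,\dots$ be independent Poisson random measures on $\RR_0\times(0,\infty)$ with intensity $\nu(dz)\,dt$, let $\tilde\eta_k$ be the compensated measures, and set
\[
l_k(t)=\int_0^t\!\!\int_{|z|\le1}z\,\tilde\eta_k(dz,ds)+\int_0^t\!\!\int_{|z|>1}z\,\eta_k(dz,ds).
\]
We use the augmented filtration generated by the $\eta_k$. The symbol $\int_0^t$ means $\int_{(0,t]}$.

\begin{assum}\label{noise}
\begin{enumerate}[(i)]
\item $\nu(dz)=g(z)\,dz$, where $g\in C^1(\RR_0)$ and $|g'(z)|\le C(1+|z|^{-1})g(z)$.
\item $\int(|z|+z^2)\,\nu(dz)<\infty$.
\item $\nu(\RR_0)=\infty$.
\item $\beta_k>0$ for all $k$, and $\sum_k\beta_k<\infty$.
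\end{enumerate}
\end{assum}

These three assumptions are in force from now on. Replacing every pair $(l_k,e_k)$ by $(-l_k,-e_k)$ does not change $L$, so we may and do suppose that $\nu((0,\infty))=\infty$.

\begin{Rem}\label{compare}
The hypotheses of \cite{BHR} imply ours. There $\lambda_k=k_0\lambda^{2k}$ with $\lambda>1$, and $\beta_k=\lambda_k^{-\theta}$ with $\theta\in(\frac14,\frac12)$. This gives Assumption \ref{A} and (iv). Assumption \ref{B} and (i) are among their hypotheses, and so is $\int|z|^q\nu(dz)<\infty$ for every $q\ge1$, which gives (ii). Finally, they require for some $\alpha>0$ the order condition
\[
\liminf_{\eps\downarrow0}\ \eps^\alpha\int(|z/\eps|^2\wedge1)\,\nu(dz)>0 .
\]
The integral is at most $\nu(\RR_0)$, so (iii) follows. We do not use their small deviation condition.
\end{Rem}

\section{Ergodicity of the shell models}\label{sec-erg}

\subsection{Resolvability of problem \eqref{shell}}
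The noise has finite variation, so the equation can be solved path by path.

\begin{Def}
A \emph{forcing} is a c\`adl\`ag path $h:[0,\infty)\to\h$ with $h(0)=0$ and finite variation on bounded intervals. Its variation measure is denoted by $|dh|$. A \emph{solution with data} $(\xi,h)$ is a c\`adl\`ag path $\bu:[0,\infty)\to\h$ which belongs to $L^2(0,T;\ve)$ for every $T$ and satisfies
\[
\bu(t)+\int_0^t[\kappa\rA\bu+\bb(\bu,\bu)]\,ds=\xi+h(t)\quad\text{in }\ve^*,\qquad t\ge0 .
\]
\end{Def}

The following deterministic statement is proved in Section \ref{sec-det}.

\begin{prop}\label{det}
For each $\xi\in\h$ and each forcing $h$ there is exactly one solution $\bu=U(\xi,h)$, and $\bu(t)$ is a measurable function of $\xi$ and $h|_{[0,t]}$. Moreover,
\begin{gather}
|\bu(t)|\le Y(t):=e^{-\gamma t}|\xi|+\int_0^te^{-\gamma(t-s)}|dh|(s),\label{amp}\\
2\kappa\int_0^t\|\bu\|^2ds\le Y(t)^2+2\gamma\int_0^tY^2ds .\label{diss}
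\end{gather}
Let also $\bv=U(\zeta,\bar h)$ and $\bw=\bu-\bv$. On any bounded interval where $h-\bar h$ is constant, $|\bw|^2$ is absolutely continuous and
\begin{equation}\label{diff}
\frac{d}{dt}|\bw|^2+\kappa\|\bw\|^2\le c\,|\bu|^2|\bw|^2 .
\end{equation}
\end{prop}

\begin{lem}\label{lemY}
Almost surely $L$ is a forcing. For $\xi\in\h$, the process $Y$ defined by \eqref{amp} with $h=L$ satisfies
\[
\sup_{t\ge0}\EE\,Y(t)^2<\infty,\qquad\Gamma:=\sup_{t>0}\frac1t\int_0^tY^2ds<\infty\quad\text{a.s.}
\]
\end{lem}

\begin{proof}
The variation of $l_k$ on $(0,1]$ is at most $\int_0^1\!\int|z|\,\eta_k(dz,ds)+\int|z|\,\nu(dz)$, which is square integrable by Assumption \ref{noise}(ii). Since $\sum\beta_k<\infty$, the series for $L$ converges a.s.\ in variation on bounded intervals, and the i.i.d.\ variables $D_i=|dL|((i,i+1])$ are square integrable. For $t\in[j,j+1]$ we have $Y(t)\le|\xi|+e^\gamma\sum_{i=0}^je^{-\gamma(j-i)}D_i$. By the Cauchy--Schwarz inequality,
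\[
Y(t)^2\le2|\xi|^2+C\sum_{i=0}^je^{-\gamma(j-i)}D_i^2,\qquad\text{and so}\qquad
\int_0^nY^2ds\le2n|\xi|^2+C'\sum_{i<n}D_i^2 .
\]
The first inequality gives the moment bound and shows that $Y$ is bounded on $[0,1]$. The second one and the strong law of large numbers then give $\Gamma<\infty$.
\end{proof}

The solution of \eqref{shell} is thus $\bu(\cdot,\xi)=U(\xi,L)$. It is a Markov process, because solutions are unique and $L$ has stationary independent increments. By \eqref{diff} and Gronwall's inequality, $\bu(t,\xi)$ is continuous in $\xi$. Hence the semigroup $\CP_t\Phi(\xi)=\EE\,\Phi(\bu(t,\xi))$ is Feller.

\subsection{Uniqueness of the invariant measure}
We first single out the jumps to be modified. Given an integer $N\ge1$, put
\[
M=\kappa\lambda_N,\qquad\text{and choose $\eps>0$ such that}\quad\nu([\eps,\infty))=M .
\]
This is possible because $\nu$ has no atoms and $\nu((0,\infty))=\infty$. The processes $\pi_k(t)=\eta_k([\eps,\infty)\times(0,t])$, $k\le N$, are independent Poisson processes of rate $M$. List the jumps which they count in chronological order. The $n$th one occurs at time $T_n$, in the mode $K_n\le N$, and has size $Z_n\ge\eps$. Write
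\begin{equation}\label{split}
L(t)=\widehat L(t)+\sum_{T_n\le t}\beta_{K_n}Z_ne_{K_n},\qquad W=\bigl(\widehat L,(T_n,K_n)_{n\ge1}\bigr).
\end{equation}
By the independence properties of Poisson random measures, the sequence $Z=(Z_n)$ is independent of $W$, and it is i.i.d.\ with density $f=M^{-1}g\one_{[\eps,\infty)}$.

\begin{Def}
An \emph{enlargement} is a sequence $a=(a_n)_{n\ge1}$ in which $a_n$ is a measurable function of $(W,Z_1,\dots,Z_{n-1})$ with values in $[0,\infty)$. We denote by $L^a$ the forcing obtained from \eqref{split} on replacing each $Z_n$ by $Z_n+a_n$.
\end{Def}

We now state two propositions, and prove them after the main theorem. The first says that a summable enlargement preserves every almost sure property of the noise.

\begin{prop}\label{null}
Let $a$ be an enlargement and let $E$ be a measurable set of paths with $\PP(L\in E)=0$. Then $\PP\bigl(L^a\in E,\ \sum_na_n<\infty\bigr)=0$.
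\end{prop}

The second says that summable enlargements can bring any two solutions together.

\begin{prop}\label{sync}
Let $\xi,\zeta\in\h$. If $N$ is large enough, there are enlargements $a$ and $b$ such that $\bu=U(\xi,L^a)$ and $\bv=U(\zeta,L^b)$ satisfy, with positive probability,
\begin{equation}\label{good}
\sum_n(a_n+b_n)<\infty\qquad\text{and}\qquad\sum_{j=1}^\infty|\bu(j)-\bv(j)|<\infty .
\end{equation}
\end{prop}

We also need three classical facts about Markov processes on a Polish space (see \cite[Chapter 3]{DZ} and \cite[Section 2]{GMR}). Invariant measures are always probability measures.
\begin{enumerate}[(F1)]
\item (Krylov--Bogolyubov.) For a Feller semigroup, any weak limit point of $T^{-1}\int_0^T\CP_t^*\delta_\xi\,dt$ as $T\to\infty$ is invariant.
\item (Ergodic decomposition.) Every invariant measure of a Markov kernel is a mixture of ergodic ones.
\item (Birkhoff.) Let $\mu$ be an ergodic invariant measure of a Markov kernel and let $\Phi$ be bounded and measurable. For $\mu$-almost every starting point, the chain $(X_j)$ satisfies $m^{-1}\sum_{j=1}^m\Phi(X_j)\to\int\Phi\,d\mu$ a.s.
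\end{enumerate}

\begin{thm}\label{main}
Under Assumptions \ref{A}, \ref{B} and \ref{noise}, the semigroup $\{\CP_t;t\ge0\}$ has exactly one invariant measure $\mu$. It satisfies $\int\|x\|^2\mu(dx)<\infty$, and in particular $\mu(\ve)=1$.
\end{thm}

\begin{proof}
Let $\mu_T=T^{-1}\int_0^T\CP_t^*\delta_0\,dt$. By \eqref{diss} and Lemma \ref{lemY}, $\sup_{T\ge1}\int\|x\|^2\mu_T(dx)<\infty$. So the family $(\mu_T)_{T\ge1}$ is tight in $\h$, and (F1) provides an invariant limit point $\mu$. Since $\|\cdot\|^2$ is lower semicontinuous on $\h$, it is $\mu$-integrable.

For uniqueness it suffices, by (F2), to show that any two ergodic invariant measures $\mu'$ and $\mu''$ of the kernel $\CP_1$ coincide. Let $\Phi:\h\to\RR$ be bounded and Lipschitz. By (F3) there are $\xi,\zeta\in\h$ such that, almost surely,
\[
\frac1m\sum_{j=1}^m\Phi\bigl(U(\xi,L)(j)\bigr)\to\int\Phi\,d\mu',\qquad
\frac1m\sum_{j=1}^m\Phi\bigl(U(\zeta,L)(j)\bigr)\to\int\Phi\,d\mu'' .
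\]
Take $N$, $a$ and $b$ from Proposition \ref{sync}. By Proposition \ref{null}, almost surely on the event \eqref{good} the first limit remains true with $L^a$ in place of $L$, and the second with $L^b$ in place of $L$. That event has positive probability, and on it $\Phi(\bu(j))-\Phi(\bv(j))\to0$. Hence $\int\Phi\,d\mu'=\int\Phi\,d\mu''$. Bounded Lipschitz functions determine measures, so $\mu'=\mu''$.
\end{proof}

\begin{Rem}
By Remark \ref{compare}, Theorem \ref{main} contains the main theorem of \cite{BHR}, where the assertion that $\mu$ is supported in $\ve$ is understood in the usual sense $\mu(\ve)=1$. The strong Feller property, which is an intermediate step in \cite{BHR}, is neither used nor proved here.
\end{Rem}

\begin{proof}[Proof of Proposition \ref{null}]
By Assumption \ref{noise}(i), $g'\ge-C_\eps g$ on $[\eps,\infty)$ with $C_\eps=C(1+\eps^{-1})$. So $e^{C_\eps z}f(z)$ is nondecreasing on the whole line, that is,
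\begin{equation}\label{shift}
f(z)\le e^{C_\eps s}f(z+s),\qquad z\in\RR,\ s\ge0 .
\end{equation}
We claim that, for every $r>0$ and every measurable set $G$,
\begin{equation}\label{dom}
\PP\Bigl((W,Z+a)\in G,\ \sum_na_n\le r\Bigr)\le e^{C_\eps r}\,\PP\bigl((W,Z)\in G\bigr).
\end{equation}
Both sides are finite measures in $G$. By the monotone class theorem we may therefore suppose that $G$ involves only $W$ and the first $m$ terms of the sequence. Condition on $W$. By \eqref{shift}, the conditional probability on the left is at most
\[
e^{C_\eps r}\int_{\RR^m}\one_G(W,z+a)\prod_{n=1}^mf(z_n+a_n)\,dz
=e^{C_\eps r}\int_{\RR^m}\one_G(W,z)\prod_{n=1}^mf(z_n)\,dz ,
\]
where $a_n=a_n(W,z_1,\dots,z_{n-1})$. The equality is obtained by translating $z_m$, then $z_{m-1}$, and so on. Taking expectations proves \eqref{dom}. Since $L^a$ is the same function of $(W,Z+a)$ as $L$ is of $(W,Z)$, we get $\PP(L^a\in E,\ \sum_na_n\le r)=0$. Now let $r\to\infty$.
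\end{proof}

\begin{proof}[Proof of Proposition \ref{sync}]
We define $a$ and $b$ recursively. The terms of index less than $n$, together with $W,Z_1,\dots,Z_{n-1}$, determine $\bu$, $\bv$ and $\bw=\bu-\bv$ on $[0,T_n)$. With $k=K_n$, set
\[
a_n=\beta_k^{-1}\max\{-\bw_k(T_n-),0\},\qquad b_n=\beta_k^{-1}\max\{\bw_k(T_n-),0\}.
\]
These are enlargements, and $\bu$ and $\bv$ are adapted. At time $T_n$ the $k$th coordinate of $\bw$ jumps to zero and its other coordinates do not change. Between these times \eqref{diff} holds. The total amount added to the two solutions up to time $t$ is
\[
S(t)=\sum_{T_n\le t}\beta_{K_n}(a_n+b_n)=\sum_{k\le N}\int_0^t|\bw_k(s-)|\,d\pi_k(s).
\]
Introduce the strictly positive stopping time
\[
\tau=\inf\Bigl\{t\ge0:\ c\int_0^t|\bu|^2ds\ge1+\frac{Mt}2\Bigr\}.
\]

\noindent\textbf{Claim I.} \emph{For every $t\ge0$,}
\begin{equation}\label{decay}
\EE\bigl[|\bw(t)|\one_{\{t\le\tau\}}\bigr]\le2|\xi-\zeta|\,e^{-Mt/4},\qquad\text{\emph{and}}\qquad\EE\,S(\tau)\le8\sqrt N\,|\xi-\zeta| .
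\end{equation}

Let $\rho(t)=\exp\bigl(Mt-c\int_0^t|\bu|^2ds\bigr)$. Since $\kappa\lambda_k\ge M$ for $k>N$, we have $M|\bw|^2-\kappa\|\bw\|^2\le M\sum_{k\le N}\bw_k^2$. A jump of $\pi_k$ at time $s$ lowers $|\bw|^2$ by $\bw_k(s-)^2$. Hence \eqref{diff} gives
\[
\rho(t)|\bw(t)|^2\le|\xi-\zeta|^2-\sum_{k\le N}\int_0^t\rho(s)\,\bw_k(s-)^2\,\bigl(d\pi_k(s)-M\,ds\bigr).
\]
The integrands are predictable. They are bounded by $e^{Mt}|\xi-\zeta|^2$, because $e^{-Ms}\rho(s)|\bw(s)|^2$ increases neither at the times $T_n$ nor, by \eqref{diff}, between them. So the integrals have mean zero, and
\[
\EE\bigl[\rho(t)|\bw(t)|^2\bigr]\le|\xi-\zeta|^2 .
\]
On $\{t\le\tau\}$ we have $\rho(t)\ge e^{Mt/2-1}$, and the Cauchy--Schwarz inequality yields the first bound in \eqref{decay}. The second follows from the first, since $\pi_k$ has compensator $M\,dt$:
\[
\EE\,S(\tau)=M\,\EE\int_0^\tau\sum_{k\le N}|\bw_k|\,dt\le M\sqrt N\,\EE\int_0^\tau|\bw|\,dt\le8\sqrt N\,|\xi-\zeta| .
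\]

\noindent\textbf{Claim II.} \emph{$\PP(\tau<\infty)\to0$ as $N\to\infty$.}

\smallskip
Let $Y$ and $\Gamma$ be as in Lemma \ref{lemY}. They are built from $\xi$ and the unmodified noise $L$, so they do not depend on $N$. Since $|dL^a|\le|dL|+dS$, estimate \eqref{amp} gives $|\bu|\le Y+S$. Thus, on $\{\tau<\infty\}$,
\[
\frac M2\le\frac c\tau\int_0^\tau|\bu|^2ds\le2c\,\bigl(\Gamma+S(\tau)^2\bigr),
\]
and one of $\Gamma$ and $S(\tau)^2$ is at least $M/(8c)$. By \eqref{decay} and Markov's inequality,
\[
\PP(\tau<\infty)\le\PP\Bigl(\Gamma\ge\frac M{8c}\Bigr)+8|\xi-\zeta|\sqrt{\frac{8cN}M} .
\]
Both terms tend to zero, because $\Gamma<\infty$ a.s.\ and $M/N=\kappa\lambda_N/N\to\infty$. This proves Claim II.

\smallskip
Take $N$ so large that $\PP(\tau=\infty)>0$. By Claim I, both $S(\infty)$ and $\sum_j|\bw(j)|$ are a.s.\ finite on $\{\tau=\infty\}$. As $\sum_n(a_n+b_n)\le S(\infty)/\min_{k\le N}\beta_k$, this is \eqref{good}.
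\end{proof}

\section{Analytic study of the pathwise problem}\label{sec-det}

This section uses only the contraction principle and the energy identity. Recall that a real c\`adl\`ag function $y$ of finite variation satisfies $d(y^2)=(y_-+y)\,dy$, where $y_-(t)=y(t-)$.

\begin{proof}[Proof of Proposition \ref{det}]
We begin with \eqref{diff}. On a bounded interval $I$ where $h-\bar h$ is constant, $\bw\in L^2(I;\ve)$ and
\[
\bw'=-\kappa\rA\bw-\bb(\bw,\bu)-\bb(\bv,\bw)\in L^2(I;\ve^*).
\]
These two inclusions imply that $|\bw|^2$ is absolutely continuous with derivative $2\langle\bw',\bw\rangle$, see \cite[Chapter III, Lemma 1.2]{Temam}. By Assumption \ref{B},
\[
\frac d{dt}|\bw|^2+2\kappa\|\bw\|^2=-2\langle\bb(\bw,\bu),\bw\rangle\le2C_0|\bu|\,|\bw|\,\|\bw\|\le\kappa\|\bw\|^2+c|\bu|^2|\bw|^2 .
\]
This is \eqref{diff}. Uniqueness follows by Gronwall's inequality.

For existence, fix $T,R>0$. Put $F(x)=\bb(x^R,x^R)$, where $x^R=Rx/\max\{R,|x|\}$. The map $F:\h\to\ve^*$ is bounded and Lipschitz, and $\langle F(x),x\rangle=0$ for $x\in\ve$. Consider the equation
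\[
\bu(t)=e^{-\kappa t\rA}\xi+\int_0^te^{-\kappa(t-s)\rA}\,dh(s)-\int_0^te^{-\kappa(t-s)\rA}F(\bu(s))\,ds .
\]
We have $|e^{-\kappa t\rA}y|\le(\kappa t)^{-1/2}\|y\|_{\ve^*}$. So the right side maps the space of c\`adl\`ag paths $[0,T]\to\h$ into itself, by dominated convergence, and it is a contraction for the norm $\sup_te^{-pt}|\bu(t)|$ when $p$ is large. Let $\bu$ be the fixed point. Its coordinates satisfy $d\bu_k=-(\kappa\lambda_k\bu_k+F(\bu)_k)\,dt+dh_k$. If $\Pi_n$ is the projection on the first $n$ modes, it follows that
\[
d|\Pi_n\bu|^2+2\kappa\|\Pi_n\bu\|^2dt=-2\langle F(\bu),\Pi_n\bu\rangle\,dt+\langle\Pi_n(\bu_-+\bu),dh\rangle .
\]
The path $\bu$ is bounded in $\h$, and $2|\langle F(\bu),\Pi_n\bu\rangle|\le\kappa\|\Pi_n\bu\|^2+cR^4$. Integrating, we see that $\bu\in L^2(0,T;\ve)$. Letting $n\to\infty$ then gives
\begin{equation}\label{energy}
d|\bu|^2+2\kappa\|\bu\|^2dt=\langle\bu_-+\bu,dh\rangle .
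\end{equation}

For $\delta>0$ let $r=(\delta^2+|\bu|^2)^{1/2}$. This function has finite variation, $(r_-+r)\,dr=d|\bu|^2$, and $\kappa\|\bu\|^2\ge\gamma|\bu|^2\ge\gamma r(r-\delta)$. Dividing \eqref{energy} by $r_-+r$, we obtain
\[
dr\le-\gamma(r-\delta)\,dt+|dh| .
\]
Since $r(0)-\delta\le|\xi|$, multiplying by $e^{\gamma t}$ and integrating gives $r-\delta\le Y$. Letting $\delta\to0$ proves \eqref{amp}, for every $R$. When $R\ge\sup_{[0,T]}Y$ we therefore have $F(\bu)=\bb(\bu,\bu)$, and $\bu$ is a solution on $[0,T]$. By uniqueness these solutions are consistent as $T$ varies. Each Picard iterate started from zero is, at time $t$, a measurable function of $\xi$ and $h|_{[0,t]}$. This property passes to the fixed point, and then to the limit $R\to\infty$.

Finally, $dY=-\gamma Y\,dt+|dh|$ and $Y(0)=|\xi|$. Hence \eqref{energy} and \eqref{amp} give
\[
2\kappa\int_0^t\|\bu\|^2ds\le|\xi|^2+\int_0^t(Y_-+Y)\,|dh|=Y(t)^2+2\gamma\int_0^tY^2ds ,
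\]
which is \eqref{diss}.
\end{proof}

\end{document}
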